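\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Bic}{\mathbf{Bic}}
\newcommand{\Psm}{\mathbf{Psmnd}}
\newcommand{\Lift}{\mathbf{Lift}}
\newcommand{\Opl}{\mathbf{Opl}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Gr}{\mathbf{Gray}}
\newcommand{\Vect}{\mathrm{Vec}}
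\newcommand{\El}{\mathrm{El}}
\newcommand{\ep}{\varepsilon}
\title{Monoidal Liftings and Duals for Eilenberg-Moore Bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a monoidal, braided, sylleptic or symmetric structure lifts to the pseudoalgebras for a pseudomonad if and only if the pseudomonad is opmonoidal in the corresponding sense, and we give the universal property of the lift. We prove the same for $(\infty,n)$-categories and arbitrary $\infty$-operads. We then determine which algebras are fully dualisable. In every dimension the only obstruction to lifting this property is the invertibility of a fusion map, because adjoints of morphisms between dualisable algebras lift automatically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and goals}

Three theorems govern monads on a monoidal category. Liftings of the tensor product to algebras correspond to opmonoidal structures on the monad \cite{Moerdijk, McCrudden}. The lifted structure is an Eilenberg-Moore object among monoidal categories and opmonoidal functors \cite{McCrudden}. Internal homs and duals lift exactly when the monad is Hopf \cite{BLV}.

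Miranda \cite[Theorems 5.2.5 and 6.3.2]{Miranda} proved one direction of the first theorem in dimension two: the pseudoalgebras for an opmonoidal pseudomonad form a monoidal bicategory, and likewise with braidings, syllepses and symmetries. The converse is not treated there. Section 7 of that paper leaves open a universal property for the lift, and a description of opmonoidal pseudomonads as three-dimensional monoids among pseudomonads. For $(\infty,1)$-categories, Heine \cite[Corollary 1.2 and Theorem 1.11]{Heine} has established the lifting theorem and its universal property, together with a general duality between monads and monadic morphisms.

We prove all three theorems for bicategories and for $(\infty,n)$-categories. From dimension two onwards there is a fourth question. The targets of extended topological field theories need adjoints for morphisms as well as duals for objects \cite{LurieTFT}, and the adjoint of a pseudomorphism is in general only a lax or colax morphism. One might therefore expect a Beck-Chevalley condition in addition to the Hopf condition. We show that none is needed.

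\subsection{Summary of main results and contributions}

Let $\D$ stand for one of \emph{plain}, \emph{braided}, \emph{sylleptic} or \emph{symmetric}. In dimension two our results are as follows.

\begin{theorem}\label{main}
Let $\A$ be a $\D$-monoidal bicategory, $S$ a pseudomonad on its underlying bicategory, and $U\colon\A^S\to\A$ the forgetful functor from pseudoalgebras.
\begin{enumerate}
\item The groupoid of $\D$-opmonoidal structures on $S$ is equivalent to the groupoid of $\D$-monoidal structures on $\A^S$ for which $U$ is strict.
\end{enumerate}
Fix such a structure, with constraint $\chi_{X,Y}\colon S(X\otimes Y)\to SX\otimes SY$.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\A^S$ is an Eilenberg-Moore object for $S$ in the tricategory of $\D$-monoidal bicategories and $\D$-opmonoidal pseudofunctors.
\item A pseudoalgebra $(Y,y)$ has a left dual if and only if $Y$ has one and the fusion map
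$(1\otimes y)\chi_{X,Y}\colon S(X\otimes Y)\to SX\otimes Y$
is an equivalence for every $X$.
\item A pseudomorphism between pseudoalgebras with left duals has a left (resp.\ right) adjoint if and only if its underlying morphism does.
\item In the symmetric case, $(Y,y)$ is fully dualisable if and only if $Y$ is fully dualisable and the maps in part (3) are equivalences.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are Theorems \ref{classification} and \ref{universal}. Theorem \ref{alldim} is their counterpart for $\Op$-monoidal $(\infty,n)$-categories, for every $n$ and every $\infty$-operad $\Op$. Parts (3), (4) and (5) are the case $n=2$ of Theorems \ref{duals}, \ref{adjoints} and \ref{fully}. In particular, if $\A$ has duals at all levels, then $\A^S$ has them if and only if $S$ is Hopf. Example \ref{sharp} shows that in part (4) the hypothesis is needed on both source and target.

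We also show that every lax or colax morphism of pseudoalgebras for a Hopf pseudomonad is a pseudomorphism (Theorem \ref{lax}), and that finite semisimple Hopf categories are automatically rigid (Corollary \ref{hopfcat}).

\subsection{Key ideas and techniques}

\subsubsection{Cartesian products}
The $\Gr$-tensor product of pseudomonads used in \cite{Miranda} does not commute strictly with the Eilenberg-Moore construction. The cartesian product does, at the price of allowing the tensor product of $\A$ to be a pseudofunctor. All four kinds of structure can then be treated together, one generating cell at a time, using the theory of liftings in \cite{MW, GL}.

\subsubsection{Representability}
In higher dimensions one cannot write down an algebra structure by hand. We obtain the ones we need from a representability lemma, a variant of Linton's description of algebras as presheaves on the Kleisli category \cite{Linton}. It produces both tensor products and internal homs.

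\subsubsection{Fusion and interchange}
An invertible fusion map identifies the action $SY\to Y$ with $\iota\otimes Y$, where $\iota\colon SI\to I$ is the action on the unit. This identification is familiar from the theory of Hopf modules in \cite{BLV}. In dimension two it turns the structure cell of a pseudomorphism into an interchanger, and mates of interchangers are invertible. That is the reason why adjoints lift.

\subsection{Conventions}

\subsubsection{Bicategories}
We write $\Bic$ for the tricategory of $2$-categories, normal pseudofunctors, pseudonatural transformations and modifications. By coherence and transport of structure \cite{GPS, GurskiBieq}, nothing is lost by working in $\Bic$ rather than with all bicategories. It includes the semi-strict structures of \cite{Miranda}. We suppress compositors of pseudofunctors, and write $\phi[f]$ for the naturality cell of a transformation $\phi$ at $f$. A coherence axiom says that a polytope with invertible faces commutes, and we specify it by listing the faces.

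\subsubsection{Higher categories}
The word $\infty$-category means $(\infty,1)$-category. We write $\K$ for the $(\infty,2)$-category of $(\infty,n)$-categories, functors and natural transformations, and $\B(P,N)$ for a hom $(\infty,n-1)$-category. Bicategories are regarded as $(\infty,2)$-categories. Everything is small relative to some universe.

\section{Review of liftings, monoidal structures and monadicity}

\subsection{Liftings to pseudoalgebras}

Let $\Psm$ be the tricategory of pseudomonads $(\A,S,\eta,\mu)$ in $\Bic$, as in \cite{GL}. A morphism $(\A,S)\to(\B,T)$ consists of a pseudofunctor $G$, a transformation $g\colon TG\Rightarrow GS$, and invertible modifications
\[ g_0\colon g\circ\eta G\cong G\eta,\qquad g_2\colon G\mu\circ gS\circ Tg\cong g\circ\mu G. \]
These satisfy an associativity axiom and two unit axioms, one of which is redundant \cite{MW}. A pseudomonad transformation $(G,g)\Rightarrow(H,h)$ consists of $\phi\colon G\Rightarrow H$ and $\tilde\phi\colon h\circ T\phi\cong\phi S\circ g$, subject to one axiom for $\eta$ and one for $\mu$. A pseudomonad modification is a modification compatible with the cells $\tilde\phi$.

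A \emph{lifting} of $G$ is a pseudofunctor $\hat G\colon\A^S\to\B^T$ with $U\hat G=GU$. Liftings of transformations and modifications are defined in the same way, and these form the cells of a tricategory $\Lift$ whose objects are the pseudomonads. Following \cite{Miranda}, we call a lifting of an identity transformation \emph{tight}. Tight transformations are invertible. The lifting $\EM(G,g)$ sends $(X,x)$ to $(GX,Gx\circ g_X)$.

\begin{theorem}[{\cite{MW}, \cite[Theorem 3.4]{GL}}]\label{GL}
The trihomomorphism $\EM\colon\Psm\to\Lift$ is a biequivalence on each hom-$2$-category.
\end{theorem}

This is proved in \cite{GL} for an arbitrary $\Gr$-category, and it applies to $\Bic$ by coherence for tricategories. We use it in the following form.

\begin{corollary}\label{cells}
\begin{enumerate}
\item Every lifting of $G$ is tightly isomorphic to some $\EM(G,g)$.
\item Given $(G,g)$, $(H,h)$ and $\phi\colon G\Rightarrow H$, pseudomonad transformation structures on $\phi$ correspond bijectively, via $\EM$, to liftings $\EM(G,g)\Rightarrow\EM(H,h)$ of $\phi$.
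\item A modification between pseudomonad transformations lifts if and only if it is a pseudomonad modification, and the lifting is then unique.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (3) is local full faithfulness, and applying it to an identity modification gives injectivity in part (2). Both pseudomonad transformation structures and liftings transport uniquely along invertible modifications. Local essential surjectivity therefore gives surjectivity in part (2).

For part (1), Theorem \ref{GL} gives an equivalence $\hat G\simeq\EM(G',g')$ over some equivalence $G\simeq G'$. Transport $g'$ to a structure $g$ on $G$. We obtain $\hat G\simeq\EM(G,g)$ over a transformation isomorphic to the identity, and transport along that isomorphism makes it tight.
\end{proof}

If $\phi$ is part of an adjoint equivalence, then either kind of structure in part (2) extends uniquely to the whole adjoint equivalence by taking mates. We may therefore ignore pseudo-inverses below.

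\subsection{Monoidal structures and opmonoidal maps}

We recall the definitions of \cite{GPS, DS, GO, Miranda} in a uniform notation.

\begin{definition}
A \emph{$\D$-monoid} in a tricategory with finite products is an object $\A$ with the following structure.
\begin{itemize}
\item[(D1)] $1$-cells $\otimes\colon\A^2\to\A$ and $I\colon\A^0\to\A$. The $1$-cells $t\colon\A^k\to\A$ built from these by composition, products and permutations are called \emph{terms}.
\item[(D2)] Adjoint equivalences $\theta\colon t\Rightarrow t'$ between terms. These are the associator and unitors, and the braiding unless $\D$ is plain.
\item[(D3)] Invertible $3$-cells $\Theta\colon p\Rrightarrow q$ between composites of the cells in (D2). These are the pentagonator and three unit mediators and, according to $\D$, two hexagonators and a syllepsis.
\item[(D4)] The usual equations between pastings of these $3$-cells.
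\end{itemize}
A $\D$-monoid in $\Bic$ is a $\D$-monoidal $2$-category.
\end{definition}

In the next definition $t$, $\theta$ and $\Theta$ range over (D1), (D2) and (D3). Data indexed by these extend to composite cells by pasting. We write $G$ also for its cartesian powers.

\begin{definition}\label{opm}
\begin{enumerate}
\item A \emph{$\D$-opmonoidal pseudofunctor} $G$ has transformations $\chi^t\colon Gt\Rightarrow tG$ and invertible modifications $\omega^\theta\colon\theta G\circ\chi^t\cong\chi^{t'}\circ G\theta$. Its axioms $\mathrm F(\Theta)$ are the cylinders with faces $G\Theta$, $\Theta G$, $\omega^p$, $\omega^q$.
\item A \emph{monoidal transformation} $\phi\colon G\Rightarrow H$ has invertible modifications $\phi^t\colon t\phi\circ\chi_G^t\cong\chi_H^t\circ\phi t$. Its axioms $\mathrm T(\theta)$ are the cubes with faces $\omega_G^\theta$, $\omega_H^\theta$, $\phi^t$, $\phi^{t'}$, $\phi[\theta]$, $\theta[\phi]$.
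\item A \emph{monoidal modification} $\Gamma\colon\phi\Rrightarrow\psi$ satisfies the axioms $\mathrm M(t)$, the cylinders with faces $\Gamma t$, $t\Gamma$, $\phi^t$, $\psi^t$.
\end{enumerate}
These form a tricategory $\Opl_\D$, and a \emph{$\D$-opmonoidal pseudomonad} is a pseudomonad in $\Opl_\D$.
\end{definition}

In the notation of \cite{Miranda}, $\chi^\otimes$ and $\chi^I$ are $\chi$ and $\iota$, and the cells $\omega^\theta$ are $\omega$, $\gamma$, $\delta$ and $\Omega$.

\begin{remark}
The axioms $\mathrm F(\Theta)$ for the left and right unit mediators are usually omitted, and they follow from the others. Indeed, the $3$-cells satisfying $\mathrm F$ are closed under pasting and inversion, and they include naturality cells and the units and counits of the adjoint equivalences. The two normalisation axioms of a monoidal bicategory, with one variable set equal to $I$, express the left and right mediators in terms of such cells, the pentagonator and the middle mediator.
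\end{remark}

\subsection{Monadic functors of higher categories}

Fix $n\geq1$ and a functor $U\colon\B\to\A$ of $(\infty,n)$-categories. A possibly augmented simplicial object of $\B$ is \emph{$U$-split} if its image under $U$ is split.

\begin{definition}\label{monadic}
The functor $U$ is \emph{monadic} if it has a left adjoint $F$, it reflects equivalences, and every $U$-split simplicial object has a colimit which is preserved by $U$ and sent to a limit by every $\B(-,N)$. We write $S=UF$, with unit $\eta$ and counit $\ep$.
\end{definition}

The $(\infty,2)$-category $\K$ has Eilenberg-Moore objects, and they are exactly the monadic functors \cite[Theorem 1.6 and Corollary 1.9]{Heine}. For $n=1$ the latter statement is the Barr-Beck-Lurie theorem \cite[Theorem 4.7.3.5]{HA}.

The forgetful functor from the pseudoalgebras for a pseudomonad is monadic in this sense, with $n=2$. Indeed, by Beck's theorem for pseudomonads \cite{LMV} it reflects equivalences and creates $U$-absolute codescent objects. In a bicategory the colimit of a simplicial object is the codescent object of its $2$-truncation, and split colimits are absolute.

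For monadic $U$, every $U$-split augmented simplicial object is a colimit diagram. The bar resolution of $P$ is one such object, so
\begin{equation}\label{bar}
\B(P,N)\simeq\lim_{[k]\in\Delta}\B\big((FU)^{k+1}P,N\big)\simeq\lim_{[k]\in\Delta}\A(S^kUP,UN).
\end{equation}
The projection at $[0]$ is the action of $U$ on homs. Every other projection factors through it, so this projection is conservative.

\begin{theorem}[{\cite[Corollary 1.2]{Heine}}]\label{heine}
In an $(\infty,2)$-category with Eilenberg-Moore objects, the Eilenberg-Moore construction is a contravariant equivalence from the $\infty$-category of monads on an object $\A$ to the $\infty$-category of monadic morphisms over $\A$.
\end{theorem}

\section{Classifying monoidal structures on pseudoalgebras}\label{sec3}

This section proves parts (1) and (2) of Theorem \ref{main}. The comparisons of individual coherence axioms are collected in the Appendix.

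\subsection{Opmonoidal pseudomonads as monoids}

The tricategory $\Psm$ has finite products $(\A\times\B,S\times T)$, and $(\A\times\B)^{S\times T}\cong\A^S\times\B^T$. Thus $\EM$ preserves finite products. It preserves composition up to tight isomorphisms made of compositors, which we suppress. The next proposition is the cartesian, fully weak form of \cite[Theorem 3.3.1 and Proposition 6.1.9]{Miranda}.

\begin{proposition}\label{dictionary}
$\D$-opmonoidal pseudomonads correspond bijectively to $\D$-monoids in $\Psm$, by a bijection which fixes the underlying pseudomonad and $\D$-monoidal $2$-category.
\end{proposition}

\begin{proof}
A $\D$-opmonoidal structure on $S$ has data $\chi^t$, $\eta^t$, $\mu^t$ and $\omega^\theta$. The first three are the data $g$, $g_0^{-1}$, $g_2$ of a pseudomonad morphism $t\colon(\A,S)^k\to(\A,S)$. The last is the datum $\tilde\theta^{-1}$ of a pseudomonad transformation structure on $\theta$. Appendix \ref{app1} checks that this identification respects composites, and that it matches the axioms as follows.
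\begin{itemize}
\item The axioms $\mathrm M(t)$ for the associator and unitors of $S$ say that $t$ is a pseudomonad morphism.
\item The axioms $\mathrm T(\theta)$ for $\eta$ and $\mu$ say that $\theta$ is a pseudomonad transformation.
\item The axiom $\mathrm F(\Theta)$ for $S$ says that $\Theta$ is a pseudomonad modification.
\end{itemize}
Finally, both the equations (D4) in $\Psm$ and the pseudomonad axioms in $\Opl_\D$ are equations between underlying modifications. They hold because they hold in $\Bic$.
\end{proof}

\begin{remark}
Nothing is lost by changing the tensor product: the comparison $M_{S,T}\colon\A^S\otimes\B^T\to(\A\otimes\B)^{S\otimes T}$ of \cite[Remark 4.2.1]{Miranda} is a biequivalence. The canonical $2$-functor $c\colon\A\otimes\B\to\A\times\B$ out of the $\Gr$-tensor product is bijective on objects, full and locally fully faithful \cite[Chapter 3]{GurskiBook}. It commutes strictly with the pseudomonad structures. Structure maps therefore lift along $c$, and their constraint cells lift uniquely. So the induced $\bar c\colon(\A\otimes\B)^{S\otimes T}\to\A^S\times\B^T$ is surjective on objects, full and locally fully faithful. Since $\bar cM_{S,T}$ is the biequivalence $c$ for $\A^S$ and $\B^T$, the claim follows.
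\end{remark}

\subsection{The converse to the lifting theorem}

Fix a $\D$-monoidal $\A$ and a pseudomonad $S$ on it. Let $\mathrm{Opm}_\D(S)$ be the groupoid of $\D$-opmonoidal structures on $S$. A morphism is a pair of invertible modifications between the transformations $\chi^t$, for $t=\otimes,I$, which carries $\eta^t$, $\mu^t$ and $\omega^\theta$ to their counterparts.

Let $\mathrm{Lift}_\D(S)$ be the groupoid of $\D$-monoidal structures on $\A^S$ each of whose cells lifts the corresponding cell of $\A$. This is what it means for $U$ to be strict. A morphism is a pair of tight transformations $\tau^t$, for $t=\otimes,I$, whose extensions to terms commute with the liftings of the cells in (D2).

\begin{theorem}\label{classification}
$\EM$ induces an equivalence $\mathrm{Opm}_\D(S)\simeq\mathrm{Lift}_\D(S)$.
\end{theorem}

\begin{proof}
By Proposition \ref{dictionary}, an object of $\mathrm{Opm}_\D(S)$ is a $\D$-monoid structure on $(\A,S)$. A morphism is a pair of pseudomonad transformation structures on $1_\otimes$ and $1_I$ which commute with the cells in (D2). Since $\EM$ preserves products and composition, it defines a functor to $\mathrm{Lift}_\D(S)$. The equations (D4) hold on $\A^S$ because $U$ is faithful on $2$-cells. Up to this point we have recovered the theorem of \cite{Miranda}.

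By Corollary \ref{cells}(2), structures on $1_\otimes$ and $1_I$ correspond bijectively to tight transformations. Commuting with $\theta$ is an equation between two pseudomonad transformation structures on $\theta$. By the same bijection, it holds if and only if its image under $\EM$ does. Hence the functor is fully faithful.

Now take an object $(\hat t,\hat\theta,\hat\Theta)$ of $\mathrm{Lift}_\D(S)$. By Corollary \ref{cells}(1), there are pseudomonad morphisms $(t,\chi^t)$ and tight transformations $\tau^t\colon\hat t\Rightarrow\EM(t,\chi^t)$ for $t=\otimes,I$. Extend $\tau$ to all terms by whiskering, and replace each $\hat\theta$ by $\tau^{t'}\circ\hat\theta\circ(\tau^t)^{-1}$. This is again a lifting of $\theta$.

Two liftings of a transformation which are related by a modification lying over the identity are equal. The naturality cells of tight transformations lie over identities, and by normality so do the compositors at their components. Our replacement therefore commutes with whiskering and composition, so it replaces each composite $\hat p$ in (D3) by its conjugate under $\tau$. Whiskering $\hat\Theta$ with $\tau$ then lifts $\Theta$ to a modification between the new composites.

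By Corollary \ref{cells}(2), the new lifting of $\theta$ comes from a unique pseudomonad transformation structure on $\theta$. By Corollary \ref{cells}(3), each $\Theta$ is a pseudomonad modification. We have constructed an object of $\mathrm{Opm}_\D(S)$, and $\tau$ is an isomorphism from the given lifting to its image.
\end{proof}

\subsection{The universal property}

Let $S$ be $\D$-opmonoidal and give $\A^S$ the lifted structure. For each $\D$-monoidal $\C$, composition with $S$ is a pseudomonad on the $2$-category $\Opl_\D(\C,\A)$.

\begin{theorem}\label{universal}
Composition with $U$ and its canonical $S$-action gives an isomorphism of $2$-categories
\[\Opl_\D(\C,\A^S)\cong\Opl_\D(\C,\A)^{S\circ-}.\]
Hence $\Opl_\D$ has Eilenberg-Moore objects for all pseudomonads, and the forgetful trihomomorphism to $\Bic$ preserves them.
\end{theorem}

\begin{proof}
We start from the isomorphism $\Bic(\C,\A^S)\cong\Bic(\C,\A)^{S\circ-}$, which identifies a pseudofunctor $\hat G$ with $G=U\hat G$ together with a pseudoaction $g\colon SG\Rightarrow G$. The composite $\hat t\hat G$ has underlying pseudofunctor $tG$ and action $tg\circ\chi_S^tG$. So a transformation $\hat G t\Rightarrow\hat t\hat G$ consists of a transformation $\chi_G^t\colon Gt\Rightarrow tG$ and an invertible modification
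\[g^t\colon tg\circ\chi^t_SG\circ S\chi^t_G\cong\chi^t_G\circ gt\]
satisfying the two pseudomorphism axioms. Since $\chi^t_{SG}=\chi^t_SG\circ S\chi^t_G$, the $g^t$ are exactly the data making $g$ a monoidal transformation.

The pseudomorphism axioms are $\mathrm M(t)$ for the unit and associativity constraints of $g$. A modification $\omega^\theta_{\hat G}$ is a modification $\omega_G^\theta$ satisfying the axiom for a pseudoalgebra $2$-cell, and that axiom is $\mathrm T(\theta)$ for $g$. These comparisons are made in Appendix \ref{app2}. The axioms $\mathrm F(\Theta)$ hold for $\hat G$ if and only if they hold for $G$, because $U$ is strict and faithful on $2$-cells. This gives the bijection on objects.

A transformation $\hat\phi\colon\hat G\Rightarrow\hat H$ is a pseudomorphism $(\phi,\bar\phi)$ between the actions $g$ and $h$. A modification $\hat\phi^t$ is a modification $\phi^t$ satisfying the axiom for a pseudoalgebra $2$-cell, which is $\mathrm M(t)$ for $\bar\phi$. The axioms $\mathrm T(\theta)$ for $\hat\phi$ and for $\phi$ are equivalent by faithfulness. This gives the bijection on $1$-cells.

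On either side, a $2$-cell is a modification in $\A$ which is both monoidal and compatible with the actions. Composition on both sides is computed on the same underlying data. Finally, the action of $S$ on $U$ is the image of the identity of $\A^S$, and the isomorphism is given by composition with it.
\end{proof}

\section{Lifting monoidal structures in all dimensions}\label{sec4}

We now prove the counterpart of Section \ref{sec3} for $(\infty,n)$-categories. The main tool is a representability lemma, which will be used again for internal homs.

\subsection{A representability lemma}

Let $W$ be a presheaf of $(\infty,n-1)$-categories on $\B$. An object $w\in W(N)$ is \emph{universal} if the induced map $\B(-,N)\to W$ is an equivalence.

\begin{lemma}\label{rep}
Let $U\colon\B\to\A$ be monadic. Suppose that $W$ sends $U$-split augmented simplicial objects to limit diagrams, and that $WF$ is representable. Then $W$ has a universal element $w\in W(N)$, and $\ep_N^*w\in WF(UN)$ is universal for $WF$.
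\end{lemma}

\begin{proof}
Let $\El(W)$ be the $\infty$-category of pairs $(P,w)$, where $w$ is an object of $W(P)$. The space of maps $(P,w)\to(P',w')$ is the fibre over $w$ of the map $k\mapsto k^*w'$ from $\B(P,P')^\simeq$ to $W(P)^\simeq$. Define
\[V\colon\El(W)\to\El(WF),\qquad(P,w)\mapsto(UP,\ep_P^*w).\]
The description of mapping spaces and the adjunction $F\dashv U$ show that $(X,w)\mapsto(FX,w)$ is left adjoint to $V$. The functor $V$ is conservative because $U$ is.

A $V$-split simplicial object projects to a $U$-split one in $\B$. This has a colimit, which $W$ sends to a limit, so the colimit lifts to a colimit in $\El(W)$. The image of the lifted cocone under $V$ projects to a split colimit in $\A$. Any functor, and in particular $WF$, sends a split colimit to a limit, so that image is a colimit in $\El(WF)$. By the Barr-Beck-Lurie theorem, $V$ is monadic.

Monadic functors create limits \cite[Corollary 4.2.3.3]{HA}. Since $WF$ is representable, $\El(WF)$ has a terminal object, and its terminal objects are the universal elements. So there is $(N,w)$ for which $\ep_N^*w$ is universal. For $P=FX$, the map $\B(P,N)\to W(P)$ induced by $w$ is then the equivalence $\A(X,UN)\to WF(X)$. Both $\B(-,N)$ and $W$ send bar resolutions to limits, so the map is an equivalence for all $P$.
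\end{proof}

\subsection{Opmonoidal monads over an operad}

Let $J$ be an $\infty$-category and $p\colon\A\to J$ a functor of $(\infty,n)$-categories. Write $\A_j$ for the fibre over an object $j$, and $\A_v(X,Y)$ for the fibre of $\A(X,Y)$ over $v\colon pX\to pY$. An arrow $e\colon Y\to Z$ over $u$ is \emph{cartesian} if $\A_v(X,Y)\to\A_{uv}(X,Z)$ is an equivalence for all $X$ and $v$. Cartesian fibrations over $J$ correspond to functors from $J^{\mathrm{op}}$ to $(\infty,n)$-categories \cite{Nuiten}.

Take $J=(\Op^\otimes)^{\mathrm{op}}$ for an $\infty$-operad $\Op$. An \emph{$\Op$-monoidal $(\infty,n)$-category} is a cartesian fibration $\A\to J$ satisfying the Segal condition: for every list of colours $j=(j_1,\dots,j_m)$, transport along the inert arrows gives an equivalence $\A_j\simeq\prod_i\A_{j_i}$. A functor over $J$ is \emph{opmonoidal} if it preserves cartesian arrows over inert arrows, and \emph{strong} if it preserves all cartesian arrows. Opmonoidal functors and transformations over $J$ form an $(\infty,2)$-category $\Opl_\Op$.

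\begin{theorem}\label{alldim}
Let $\A$ be an $\Op$-monoidal $(\infty,n)$-category.
\begin{enumerate}
\item Every monad $S$ on $\A$ in $\Opl_\Op$ has an Eilenberg-Moore object $U\colon\B\to\A$ in $\Opl_\Op$. The functor $U$ is strong, and each $U_j$ is the Eilenberg-Moore object of $S_j$.
\item This construction is a contravariant equivalence from the $\infty$-category of such monads to the $\infty$-category of strong functors $\B\to\A$ that are monadic at each colour, with strong functors over $\A$ as morphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U\colon\B\to\A$ be the Eilenberg-Moore object of $S$ in $\K$. For any $\C$, the $\infty$-category $\K(\C,\B)$ consists of the $S$-modules in $\K(\C,\A)$. Since $S$ is a monad over $J$, we may take fibres over a functor $\C\to J$ to obtain
\begin{equation}\label{slice}
\K_{/J}(\C,\B)\simeq\mathrm{LMod}_S\,\K_{/J}(\C,\A).
\end{equation}
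Taking $\C\to J$ constant shows that $U_j$ is the Eilenberg-Moore object of $S_j$. The adjunction $F\dashv U$ lies over $J$, and bar resolutions lie over constant diagrams. Taking fibres in \eqref{bar} gives
\[\B_v(P,N)\simeq\lim_{[k]}\A_v(S^kUP,UN).\]
Consequently, an arrow $e$ of $\B$ is cartesian whenever $Ue$ is.

Let $u\colon j\to j'$ and $N\in\B_{j'}$, and consider the presheaf $W=\B_u(-,N)$ on $\B_j$. A $U_j$-split diagram is $U$-split in $\B$, so $\B(-,N)$ sends it to a limit, and so does the fibre $W$. The presheaf $WF_j\simeq\A_u(-,UN)$ is represented by a cartesian lift of $u$ in $\A$. Lemma \ref{rep} provides $e\colon M\to N$ over $u$ with $Ue$ cartesian. So $\B\to J$ is a cartesian fibration. By uniqueness of cartesian lifts, $U$ both preserves and reflects cartesian arrows.

The Segal map $\B_j\to\prod_i\B_{j_i}$ is a morphism between monadic functors over $\A_j\simeq\prod_i\A_{j_i}$. The corresponding map of monads has components $S_{j_i}\rho_i^*\to\rho_i^*S_j$, where $\rho_i^*$ is transport along the $i$th inert arrow. These are equivalences because $S$ is opmonoidal. By Theorem \ref{heine}, the Segal map is an equivalence. Finally, a functor $\C\to\B$ over $J$ is opmonoidal if and only if its composite with $U$ is. So \eqref{slice} restricts to the universal property in $\Opl_\Op$, which proves part (1).

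For part (2) we apply Theorem \ref{heine} to $\Opl_\Op$, and it remains to identify the monadic morphisms. By part (1) they are strong and monadic at each colour. Conversely, suppose that $U\colon\B\to\A$ has these properties. By the Segal condition every $U_j$ is monadic, with a left adjoint $F_j$. For $X\in\A_j$, $N\in\B_{j'}$ and $v\colon j\to j'$, strength gives
\[\B_v(F_jX,N)\simeq\B_j(F_jX,v^*N)\simeq\A_j(X,v^*UN)\simeq\A_v(X,UN).\]
So the $F_j$ assemble into a left adjoint $F$ of $U$ over $J$. Inert transport is projection from a product, and left adjoints of product functors are computed componentwise, so $F$ is opmonoidal.

The comparison from $\B$ to the Eilenberg-Moore object of $UF$ is a fibrewise equivalence. It preserves cartesian arrows, because $U$ does and they are detected in $\A$. It is therefore an equivalence. For the same reason, every opmonoidal functor over $\A$ between monadic morphisms is strong.
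\end{proof}

\section{Lifting internal homs and duals}\label{sec5}

In this section and the next, $U\colon\B\to\A$ is a monadic functor of $(\infty,n)$-categories which is also monoidal. We use the monoidal structure only in a weak form: $\A$ and $\B$ are pseudomonoids in the homotopy $2$-category of $\K$, and $U$ is a strong morphism between them. This holds both for the functors of Section \ref{sec3} and for those of Section \ref{sec4} with $\Op=E_1$. For ordinary categories, the results of this section go back to Brugui\`eres, Lack and Virelizier \cite[Theorems 3.6 and 3.10]{BLV}, whose terminology we adapt.

\subsection{Fusion maps}

\begin{definition}
For $X\in\A$ and $M\in\B$, the \emph{fusion map}
\[h_{X,M}\colon F(X\otimes UM)\to FX\otimes M\]
is the transpose of $\eta_X\otimes UM\colon X\otimes UM\to UFX\otimes UM\simeq U(FX\otimes M)$. The object $M$ is \emph{left Hopf} if every $h_{X,M}$ is an equivalence, and \emph{left pre-Hopf} if $h_{I,M}$ is. The monad $S$ is left Hopf or left pre-Hopf if every $FY$ is. The right-handed notions are obtained by reversing the tensor product, and \emph{Hopf} means both left and right Hopf.
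\end{definition}

For an opmonoidal pseudomonad and $M=(Y,y)$, we have
\[Uh_{X,M}\cong(\mu_X\otimes y)\circ\chi_{SX,Y}\circ S(\eta_X\otimes Y)\cong(1\otimes y)\circ\chi_{X,Y}.\]
So $S$ is left Hopf exactly when all the maps $(1\otimes\mu_Y)\chi_{X,SY}\colon S(X\otimes SY)\to SX\otimes SY$ are equivalences.

\begin{lemma}\label{free}
If $S$ is left Hopf (resp.\ left pre-Hopf), then so is every object of $\B$.
\end{lemma}

\begin{proof}
Fix $X$. The functors $UF(X\otimes U-)$ and $U(FX\otimes-)$ factor through $U$, so they send the bar resolution of $M$ to split colimits. Thus $Uh_{X,M}$ is a colimit of maps $Uh_{X,FY}$, and $U$ reflects equivalences.
\end{proof}

\begin{lemma}\label{counit}
Identify $UI$ with $I$ and suppress unitors. Then $\ep_M\simeq(\ep_I\otimes M)\circ h_{I,M}$, naturally in $M$.
\end{lemma}

\begin{proof}
Transposition under $F\dashv U$ is an equivalence on natural transformations. The transpose of the right side is $(U\ep_I\circ\eta_{UI})\otimes UM$, which is the identity by the triangle law.
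\end{proof}

\subsection{Internal homs and duals}

We write $[M,-]$ for a right adjoint of $-\otimes M$. A \emph{left dual} of $M$ is an object $M^\vee$ with maps $M^\vee\otimes M\to I$ and $I\to M\otimes M^\vee$ satisfying the triangle laws in the homotopy category. A left dual gives $[M,-]\simeq-\otimes M^\vee$.

\begin{theorem}\label{duals}
Let $M\in\B$.
\begin{enumerate}
\item Suppose that $[UM,-]$ exists. Then $M$ is left Hopf if and only if $[M,-]$ exists and the comparison $U[M,-]\to[UM,U-]$ is an equivalence.
\item $M$ has a left dual if and only if $UM$ has a left dual and $M$ is left Hopf.
\end{enumerate}
\end{theorem}

\begin{proof}
If $[M,-]$ exists, then $h_{-,M}$ is conjugate to the comparison under the adjunctions
\[F(-\otimes UM)\dashv[UM,U-],\qquad F(-)\otimes M\dashv U[M,-].\]
So one is an equivalence if and only if the other is. For part (1) it remains to construct $[M,N]$ when $M$ is left Hopf. Put $W=\B(-\otimes M,N)$. The functor $-\otimes M$ preserves $U$-split diagrams, so $W$ sends them to limits. Moreover,
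\[WF\simeq\B(F(-\otimes UM),N)\simeq\A(-\otimes UM,UN)\simeq\A(-,[UM,UN]).\]
By Lemma \ref{rep}, $W$ is representable.

If $M$ has a left dual, then $U$ preserves it, and the comparison is the equivalence $U(N\otimes M^\vee)\simeq UN\otimes UM^\vee$. So $M$ is left Hopf by part (1).

Conversely, suppose that $M$ is left Hopf and $UM$ has a left dual. By part (1), $[M,-]$ exists and is preserved by $U$. Recall that in a monoidal category where $[M,-]$ exists, $M$ has a left dual if and only if the canonical map $N\otimes[M,I]\to[M,N]$ is invertible for all $N$. The functor $U$ sends this map to the corresponding map for $UM$, which is invertible. Since $U$ reflects equivalences, $M$ has a left dual.
\end{proof}

In particular, when $\A$ is left closed, $S$ is left Hopf if and only if $\B$ is left closed and $U$ preserves internal homs.

\section{Lifting adjoints}

We keep the assumptions of Section \ref{sec5}, and take $n\geq2$. We show that once duals of objects lift, there is no further obstruction at any higher level.

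\subsection{Adjoints of $1$-morphisms}

Consider an equivalence $f\circ a\simeq b\circ f'$, where $f\dashv g$ and $f'\dashv g'$. This square is \emph{adjointable} if its mate $ag'\to gb$ is invertible. Mates respect pasting, so a pasting of adjointable squares is adjointable. We use two standard examples:
\begin{itemize}
\item a square in which $a$ and $b$ are equivalences;
\item the naturality square of a natural transformation at a morphism with a right adjoint, whose mate is given by the naturality cell at that adjoint.
\end{itemize}

The next lemma is a form of Kelly's doctrinal adjunction \cite{Kelly}; see also \cite{Haugseng}. We include a proof that works for every $n$.

\begin{lemma}\label{doctrinal}
Let $f\colon M\to N$ in $\B$. Suppose that $Uf$ has a right adjoint and that the naturality square $Uf\circ U\ep_M\simeq U\ep_N\circ SUf$ is adjointable. Then $f$ has a right adjoint.
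\end{lemma}

\begin{proof}
Throughout, homs are replaced by their underlying $\infty$-categories. Call $u\colon P'\to P$ \emph{good} if the functors $f_*\colon\B(P,M)\to\B(P,N)$ and $f_*\colon\B(P',M)\to\B(P',N)$ have right adjoints, and the square which they form with $u^*$ is adjointable. Good morphisms are closed under composition. We show that all morphisms are good.

For $P=FY$, the functor $f_*$ is $(Uf)_*\colon\A(Y,UM)\to\A(Y,UN)$, which has a right adjoint. Let $u\colon FX\to FY$ have transpose $v\colon X\to SY$. Naturally in $M$, the functor $u^*$ is the composite
\[\A(Y,UM)\xrightarrow{\ S\ }\A(SY,SUM)\xrightarrow{(U\ep_M)_*}\A(SY,UM)\xrightarrow{\ v^*\ }\A(X,UM).\]
Each factor forms an adjointable square with the functors induced by $f$. For the first this is because $S$ preserves adjunctions, for the second it is the hypothesis, and for the third it is because precomposition commutes with postcomposition. So every morphism between free objects is good.

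For arbitrary $P$, equation \eqref{bar} now exhibits $f_*$ as a limit of left adjoint functors along adjointable squares. Such a limit has a right adjoint, and its projection squares are adjointable \cite[Corollary 4.7.4.18]{HA}. In particular $\ep_P$ is good.

For arbitrary $u\colon P'\to P$, the composite $u\circ\ep_{P'}\simeq\ep_P\circ FUu$ is good, as is $\ep_{P'}$. Hence $\ep_{P'}^*$ inverts the mate associated with $u$. But $\ep_{P'}^*$ is conservative, so $u$ is good.

Let $g\colon N\to M$ be the value at $1_N$ of the right adjoint of $f_*$, with counit $e\colon fg\to1_N$. Since every $u\colon P\to N$ is good, pasting with $e$ gives a bijection between homotopy classes of $2$-cells $w\to gu$ and $fw\to u$, for all $w\colon P\to M$. Taking $u=f$ and $w=1_M$ gives a unit satisfying one triangle law. The other follows from injectivity in the case $u=1_N$ and $w=g$.
\end{proof}

\begin{theorem}\label{adjoints}
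Let $M$ and $N$ be left pre-Hopf, as is the case if they have left duals. Then $f\colon M\to N$ has a right (resp.\ left) adjoint if and only if $Uf$ does.
\end{theorem}

\begin{proof}
Functors preserve adjoints. Conversely, suppose that $Uf$ has a right adjoint, and put $\iota=U\ep_I\colon SI\to I$. By Lemma \ref{counit}, the transformation $U\ep$ factors as
\[SU(-)\xrightarrow{\ Uh_{I,-}\ }SI\otimes U(-)\xrightarrow{\ \iota\otimes U(-)\ }U(-).\]
Its naturality square at $f$ is thus a pasting of two squares, in which the morphisms $SUf$, $SI\otimes Uf$ and $Uf$ all have right adjoints. The first square is adjointable because $h_{I,M}$ and $h_{I,N}$ are equivalences. The second is the naturality square at $Uf$ of the transformation $\iota\otimes-$ between endofunctors of $\A$, so it too is adjointable. Now apply Lemma \ref{doctrinal}.

For left adjoints, reverse the $2$-morphisms of $\A$ and $\B$. This preserves all the hypotheses.
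\end{proof}

\begin{example}\label{sharp}
Let $2\Vect$ be the symmetric monoidal bicategory of finite semisimple categories over $\mathbb C$. All its objects have duals and all its morphisms have both adjoints. Let $\B$ be its bicategory of arrows $X_0\to X_1$ and squares commuting up to isomorphism, with the componentwise tensor product. The forgetful functor $U\colon\B\to2\Vect\times2\Vect$ is symmetric monoidal. It is monadic, with $F(X_0,X_1)=(X_0\to X_0\oplus X_1)$.

The unit $I$ is the identity arrow of $\Vect$, and it is dualisable. Consider the morphisms
\[(1,0)\colon I\to(\Vect\to0),\qquad(0,1)\colon(0\to\Vect)\to I.\]
An adjoint to either would have one component isomorphic to $1_\Vect$, and its structure square would make that component isomorphic to zero. So neither morphism has an adjoint, although their images under $U$ do. The hypothesis of Theorem \ref{adjoints} is therefore needed on both $M$ and $N$.
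\end{example}

\subsection{Full dualisability}

Above level one, monadicity alone is enough.

\begin{proposition}\label{higher}
For $2\leq k<n$, a $k$-morphism $u$ of $\B$ has a right (resp.\ left) adjoint if and only if $Uu$ does.
\end{proposition}

\begin{proof}
For an $(\infty,2)$-category $\C$, the space of coherent adjunctions in $\C$ maps to the space of $1$-morphisms as the inclusion of those components which have a right adjoint \cite{RV}. Both spaces are corepresentable, so they commute with limits in $\C$. Hence a $1$-morphism in a limit has a right adjoint if and only if each of its projections does. The same holds for higher morphisms, since iterated homs and underlying $(\infty,2)$-categories commute with limits.

Now $u$ is a $(k-1)$-morphism in one of the limits \eqref{bar}. Each of its projections is the image of $Uu$ under a functor, so has a right adjoint if $Uu$ does. The converse is immediate, and left adjoints are treated dually.
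\end{proof}

We recall the terminology of \cite{LurieTFT, JFS}. A monoidal $(\infty,n)$-category \emph{has duals} if its objects have left and right duals, and its $k$-morphisms have left and right adjoints for $1\leq k<n$. Every $k$-morphism is $0$-times adjunctible. It is \emph{$j$-times adjunctible} if it lies in a two-sided infinite chain of adjunctions whose units and counits are $(j-1)$-times adjunctible. In the symmetric case, an object is \emph{$m$-dualisable} if it has a dual whose evaluation and coevaluation are $(m-1)$-times adjunctible. It is \emph{fully dualisable} if it is $n$-dualisable.

\begin{theorem}\label{fully}
\begin{enumerate}
\item Suppose that $\A$ has duals. Then $\B$ has duals if and only if $S$ is Hopf.
\item Suppose that $U$ is symmetric monoidal and $1\leq m\leq n$. Then $M\in\B$ is $m$-dualisable if and only if $UM$ is $m$-dualisable and $M$ is left Hopf.
\end{enumerate}
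\end{theorem}

\begin{proof}
In both parts, necessity follows from Theorem \ref{duals} and the fact that $U$ preserves duals and adjoints. If $S$ is Hopf in part (1), then objects of $\B$ have duals by Lemma \ref{free}, Theorem \ref{duals} and their right-handed versions. Morphisms then have adjoints by Theorem \ref{adjoints} and Proposition \ref{higher}.

For part (2), let $u$ be a $k$-morphism of $\B$, with dualisable source and target if $k=1$. We claim that $u$ is $j$-times adjunctible whenever $Uu$ is, for $k+j\leq n$, and argue by induction on $j$. Theorem \ref{adjoints} or Proposition \ref{higher} lifts the chain of adjoints of $Uu$ one step at a time. When $k=1$, each step involves the same two dualisable objects. By uniqueness of adjunction data, $U$ sends the resulting units and counits to $(j-1)$-times adjunctible $(k+1)$-morphisms. The inductive hypothesis applies to them, which proves the claim.

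If $UM$ is $m$-dualisable and $M$ is left Hopf, then $M$ has a dual by Theorem \ref{duals}. The objects $I$, $M\otimes M^\vee$ and $M^\vee\otimes M$ are dualisable, so the claim applies to the evaluation and coevaluation of $M$.
\end{proof}

\begin{remark}
Framed extended two-dimensional field theories with values in a symmetric monoidal bicategory are classified by their values on a point, which are the fully dualisable objects \cite{Pstragowski}. So for a symmetric opmonoidal pseudomonad $S$, lifting such a theory $Z$ from $\A$ to $\A^S$ amounts to giving a left Hopf pseudoalgebra structure on $Z(\mathrm{pt})$.
\end{remark}

\subsection{Lax morphisms and Hopf categories}

Lax module functors over a rigid monoidal category are strong \cite[Lemma 2.10]{DSS}. For pseudomonads, the pre-Hopf condition has the same effect, with no assumption that any adjoints exist.

\begin{theorem}\label{lax}
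Let $S$ be an opmonoidal pseudomonad which is left or right pre-Hopf. Then every lax or colax morphism of $S$-pseudoalgebras is a pseudomorphism.
\end{theorem}

\begin{proof}
By symmetry we treat the left pre-Hopf case, and a lax morphism $(f,\bar f)\colon(X,x)\to(Y,y)$ with $\bar f\colon y\circ Sf\Rightarrow f\circ x$. Let $k\colon SX\to SI\otimes X$ and $k'\colon S^2X\to SI\otimes SX$ be the fusion maps of $(X,x)$ and $FX$. They are equivalences by Lemma \ref{free}. Naturality at the pseudomorphism $x\colon FX\to(X,x)$ and Lemma \ref{counit} give
\[k\circ Sx\cong(1\otimes x)k',\qquad(\iota\otimes1)k\cong x,\qquad(\iota\otimes1)k'\cong\mu_X.\]
Put $\sigma=(k')^{-1}(1\otimes\eta_X)k\colon SX\to S^2X$. These isomorphisms, with $x\eta_X\cong1$ and interchange, give
\[Sx\circ\sigma\cong1,\qquad\mu_X\circ\sigma\cong\eta_X\circ x.\]

The unit axiom of a lax morphism implies that $\bar f\eta_X$ is invertible, so $\bar f\mu_X\sigma$ is invertible. The multiplication axiom says that, up to invertible constraints, $\bar f\mu_X\sigma$ is the vertical composite of $y(S\bar f)\sigma$ followed by $\bar f(Sx)\sigma$. The first factor is therefore a split monomorphism and the second a split epimorphism.

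Since $Sx\circ\sigma\cong1$, it follows that $\bar f$ is a split epimorphism. The first factor is the image of $\bar f$ under a functor between hom-categories, so it is also a split epimorphism, and hence invertible. Then the second factor is invertible, and so is $\bar f$.
\end{proof}

A \emph{finite semisimple Hopf category} is a bialgebra in $2\Vect$ with an antipode \cite{CF, Neuchl}. These arise in Tannaka-Krein reconstruction for fusion $2$-categories \cite{Green}. Rigidity is sometimes imposed as a further hypothesis, as in \cite[Section 5.1]{Huang}. It is automatic.

\begin{corollary}\label{hopfcat}
The underlying monoidal category of a finite semisimple Hopf category $H$ is rigid.
\end{corollary}

\begin{proof}
Left $H$-modules in $2\Vect$ form a monoidal bicategory with a monoidal forgetful functor \cite{Neuchl}, which is monadic with $S=H\boxtimes-$. Let $m$ and $\Delta$ be the multiplication and comultiplication. Up to permuting factors, the fusion map of a free module is $(1\boxtimes m)(\Delta\boxtimes1)$ tensored with identities. The antipode provides an inverse up to isomorphism, by the usual formula for Hopf monoids. So $S$ is left Hopf.

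For $c\in H$, the module endofunctor $-\otimes c$ of $H$ has both adjoints in $2\Vect$. By Theorem \ref{adjoints} it has both adjoints as a module functor. The monoidal category of module endofunctors of $H$ is equivalent to $H$ with the reversed tensor product, so $c$ has both duals.
\end{proof}

\section{Conclusions and future directions}

Proposition \ref{dictionary} and Theorem \ref{classification} confirm the three hypotheses of \cite[Section 7]{Miranda}, when the monoidal structure on pseudomonads is taken to be cartesian and three-dimensional monoids are taken to be $\D$-monoids. With this choice $\EM$ is strong monoidal, and not merely lax. We have not constructed a semi-strict monoidal $\Gr$-category of pseudomonads based on the $\Gr$-tensor product. Theorem \ref{universal} supplies the universal property of the lift, and Theorem \ref{fully} shows that the one-dimensional Hopf condition controls duality at every level.

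For $n=2$ we have used two definitions of opmonoidal map, the classical one in Section \ref{sec3} and the fibrational one in Section \ref{sec4}. We have not compared them, and none of our proofs needs such a comparison. Stenzel \cite{Stenzel} identifies $\D$-monoidal bicategories and their strong morphisms with $E_k$-algebras and their morphisms, at the level of equivalence classes. It would be useful to extend that identification to opmonoidal maps and their higher cells.

\section{Appendix}

\subsection{Proposition \ref{dictionary}}\label{app1}

We first record composition in $\Opl_\D$. We have $\chi^t_{HG}=\chi^t_HG\circ H\chi^t_G$, and $\omega^\theta_{HG}$ is the pasting of $\omega^\theta_HG$ and $H\omega^\theta_G$. The cell $(H\phi)^t$ is the pasting of $H\phi^t$ and $\chi_H^t[\phi]$. The cell $(\phi G)^t$ is the pasting of $\phi^tG$ and $\phi[\chi_G^t]$.

For a composite term $tu$, we have $\chi^{tu}=t\chi^u\circ\chi^tu$. The cell $\eta^{tu}$ is the pasting of $t\eta^u$ and $\eta^tu$. The cell $\mu^{tu}$ is the pasting of $t\mu^u$, $\mu^tu$ and $\chi^t[\chi^u]$, where the last cell compares $\chi^{tu}S\circ S\chi^{tu}$ with $t\chi^u_{S^2}\circ\chi^t_{S^2}u$. These are the formulas for a composite of pseudomonad morphisms. Likewise, $\omega^{t\theta}$ is the pasting of $t\omega^\theta$ and $\chi^t[\theta]$, and $\omega^{\theta u}$ is the pasting of $\omega^\theta u$ and $\theta[\chi^u]$. These are the formulas for whiskering in $\Psm$. Products and permutations are treated componentwise on both sides.

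Let $\mathbf a$, $\mathbf l\colon\mu\circ S\eta\cong1$ and $\mathbf r\colon\mu\circ\eta S\cong1$ be the constraints of $S$. Substituting the formulas above into Definition \ref{opm} gives the first and last columns of the following table. Substituting $g=\chi^t$ into the axioms for $\Psm$ gives the same polytopes, named in the middle column.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
In $\Opl_\D$&In $\Psm$&Faces\\\hline
$\mathrm M(t)$ for $\mathbf a$&associativity for $t$&$\mathbf at,\ t\mathbf a,\ \mu^t\text{ (twice)},\ S\mu^t,\ \mu^tS,\ \chi^t[\mu],\ \mu[\chi^t]$\\
$\mathrm M(t)$ for $\mathbf l$&first unit law for $t$&$\mathbf lt,\ t\mathbf l,\ \mu^t,\ S\eta^t,\ \chi^t[\eta]$\\
$\mathrm M(t)$ for $\mathbf r$&second unit law for $t$&$\mathbf rt,\ t\mathbf r,\ \mu^t,\ \eta^tS,\ \eta[\chi^t]$\\
$\mathrm T(\theta)$ for $\eta$&unit law for $\theta$&$\omega^\theta,\ \eta^t,\ \eta^{t'},\ \eta[\theta],\ \theta[\eta]$\\
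$\mathrm T(\theta)$ for $\mu$&multiplication law for $\theta$&$\omega^\theta,\ S\omega^\theta,\ \omega^\theta S,\ \mu^t,\ \mu^{t'},\ \mu[\theta],\ \theta[\mu]$\\
$\mathrm F(\Theta)$ for $S$&modification law for $\Theta$&$S\Theta,\ \Theta S,\ \omega^p,\ \omega^q$
\end{tabular}
\end{center}

\subsection{Theorem \ref{universal}}\label{app2}

Let $\mathbf u\colon g\circ\eta G\cong1$ and $\mathbf m\colon g\circ Sg\cong g\circ\mu G$ be the constraints of the action $g$. By the description of $\EM$, the unit constraint of $\hat t\hat G$ is the pasting of $t\mathbf u$ and $\eta^tG$. Its associativity constraint is the pasting of $t\mathbf m$, $\mu^tG$ and $\chi^t_S[g]$. The structure cells of the pseudomorphisms that occur are as follows:
\begin{itemize}
\item for $\hat\theta\hat G$, the pasting of $\omega^\theta_SG$ and $\theta[g]$;
\item for $\hat G\theta$, the cell $g[\theta]$;
\item for $\hat t\hat\phi$, the pasting of $t\bar\phi$ and $\chi^t_S[\phi]$.
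\end{itemize}
Substituting these into the axioms for cells of $\A^S$ gives the polytopes below. By the formulas of Appendix \ref{app1}, they are the axioms of $\Opl_\D$ named in the middle column.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
In $\A^S$&In $\Opl_\D$&Faces\\\hline
unit law for $\chi^t_{\hat G}$&$\mathrm M(t)$ for $\mathbf u$&$\mathbf ut,\ t\mathbf u,\ g^t,\ \eta^tG,\ \eta[\chi^t_G]$\\
multiplication law for $\chi^t_{\hat G}$&$\mathrm M(t)$ for $\mathbf m$&$\mathbf mt,\ t\mathbf m,\ g^t\text{ (twice)},\ Sg^t,\ \chi^t_S[g],\ \mu^tG,\ \mu[\chi^t_G]$\\
$2$-cell law for $\omega^\theta_{\hat G}$&$\mathrm T(\theta)$ for $g$&$\omega^\theta_G,\ S\omega^\theta_G,\ \omega^\theta_SG,\ g^t,\ g^{t'},\ g[\theta],\ \theta[g]$\\
$2$-cell law for $\hat\phi^t$&$\mathrm M(t)$ for $\bar\phi$&$\bar\phi t,\ t\bar\phi,\ \phi^t,\ S\phi^t,\ \chi^t_S[\phi],\ g^t,\ h^t$
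\end{tabular}
\end{center}

\end{document}
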